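\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\cupp}[1]{\lfloor #1\rfloor}
\newcommand{\capp}[1]{\lceil #1\rceil}
\newcommand{\Kn}{\mathcal{K}_n}
\newcommand{\Kc}{\mathcal{K}_c}
\newcommand{\Mat}{\mathbf{Mat}_{\mathcal F}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\xrightarrow{\,#1\,}}
\newenvironment{claim}[1]{\par\medskip\noindent{\scshape #1.}\quad\itshape}{\par\medskip}
\newenvironment{pf}{\par\noindent{\itshape Proof.}\quad}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bfseries Self-Adjunctions and Matrices without Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A short, self-contained proof is given of the theorem of Do\v sen and Petri\'c that the multiplicative monoids of Temperley-Lieb algebras are the endomorphism monoids of a free self-adjunction, and that this self-adjunction is faithfully represented in matrices by means of the Kronecker product. Both assertions are obtained by inspecting one matrix entry for each word in Jones normal form. The proof uses no diagrams, no Catalan numbers and no auxiliary presentation.
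\end{abstract}

\section{Introduction}

The monomials of a Temperley-Lieb algebra form a monoid $\Kn$, defined by generators and relations. Do\v sen and Petri\'c \cite{DP} proved that, for every $n$, this monoid is isomorphic to the monoid $\End(n)$ of endomorphisms of the object $n$ in a category $\Kc$, which is freely generated by a functor adjoint to itself, subject to one further equation. They proved also that, for every $p\geq 2$, the Kronecker product with the $p\times p$ identity matrix gives rise to a faithful functor $H_p$ from $\Kc$ to matrices. On $\End(n)$ this functor is Brauer's representation \cite{B37}. Our purpose is to give a simpler proof of these two assertions, which make up the Theorem of Section~7.

The proofs of the isomorphism known to us pass through planar diagrams. One shows that $\Kn$ is a monoid of diagrams, and then that $\Kc$ is a category of diagrams. The first step is carried out in \cite{BDP} and \cite{DP}, and more simply by East \cite{E21}, through an auxiliary presentation. It can also be carried out by factorizing diagrams and comparing two Catalan counts (see the survey \cite{DG}). For the second step see \cite{DP}, and also \cite{Y04} and \cite{E20}. The faithfulness of $H_p$ is derived in \cite{DP} from a maximality theorem. Other arguments for the faithfulness of such tensor representations are in \cite{GW}, \cite{J94}, \cite{DKP} and \cite{M03}, and recently in \cite{EJK}, where the categories are defined by diagrams from the outset.

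We avoid both identifications with diagrams. In the sequence of homomorphisms
\[
\Kn\longrightarrow\End(n)\xrightarrow{\;H_p\;}\{p^n\times p^n\text{ matrices}\}
\]
we show that the first map is onto and that the composite is one-one. The first map is then an isomorphism, and the second is one-one. Adjunction takes care of the remaining arrows of $\Kc$. The composite is one-one because, when row and column indices are read as configurations of tokens on a line, a generator moves at most one token by one place. A word in normal form can then be recognized from a journey in which it wastes no move.

Several ingredients are old. The normal form is due to Jones \cite{J83}, as is the use of shortest words to obtain it. The rewriting of cups past caps in Section~4 is standard, and occurs in \cite{DP}. The work closest to our Key Lemma is that of Do\v sen, Kovijani\'c and Petri\'c \cite{DKP}, who prove linear independence by finding a distinguished entry for each normal form. Our entries are, up to notation, among their ``diagonals''. Moving tokens is the usual action of the nil-Temperley-Lieb algebra (see \cite{BJS}, \cite{BFZ} and \cite{BM}). In \cite{BM} monomials are recovered from their initial and final configurations, and that algebra is described as the associated graded algebra of the Temperley-Lieb algebra. Our tokens come from the familiar device of reversing every other spin in a chain. What we add is the combination: one inequality for tokens replaces the inductions and case analysis of \cite{DKP}, and the resulting lemma does the work of both identifications with diagrams and of the maximality theorem.

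No result of the papers just mentioned is used in the proof, which occupies Sections 2--7. In Section~8 we deduce linear independence, the version of the isomorphism in which circles are ignored, and the description by diagrams. The other subjects of \cite{DP} (monoids with infinitely many generators, nested circles, maximality and braids) are not needed, and we do not treat them.

\medskip
\noindent{\scshape Contents}
\begin{tabbing}
1.\hspace{1em}\= {\itshape Introduction}\\
2.\> {\itshape The monoids $\Kn$}\\
3.\> {\itshape Self-adjunctions}\\
4.\> {\itshape $\Kn$ and $\Kc$}\\
5.\> {\itshape Self-adjunction in $\Mat$}\\
6.\> {\itshape Tokens}\\
7.\> {\itshape Representing $\Kc$ in $\Mat$}\\
8.\> {\itshape Algebras, circles and diagrams}\\
\> {\itshape References}
\end{tabbing}

\section{The monoids $\Kn$}

For $n\geq 0$, the monoid $\Kn$ is presented by generators $c$ and $h_i$, where $1\leq i\leq n-1$, and the equations
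\[
\begin{array}{ll}
(h1) & h_ih_j=h_jh_i,\quad\text{for } |i-j|\geq 2,\\[2pt]
(h2) & h_ih_{i\pm1}h_i=h_i,\\[2pt]
(hc) & h_ih_i=ch_i=h_ic.
\end{array}
\]
By a \emph{word} we mean a word in the letters $h_i$ alone, and $|w|$ is the length of the word $w$. For $a\leq b$, the \emph{block} $h_{[b,a]}$ is the word $h_bh_{b-1}\ldots h_a$. A word is \emph{normal} when it has the form
\[
h_{[b_1,a_1]}\ldots h_{[b_k,a_k]},\qquad k\geq 0,\quad a_1<\ldots<a_k,\quad b_1<\ldots<b_k.
\]

\begin{claim}{Normal Form Lemma}
Every element of $\Kn$ is equal to $c^lw$ for some $l\geq 0$ and some normal word $w$.
\end{claim}

\begin{pf}
Since $c$ is central, the element can be written as $c^lw$ for some word $w$. Among all such expressions take those with $w$ shortest, and among these take one with $w$ lexicographically first. Cut $w$ into maximal blocks, and let $h_{[b,a]}h_{[b',a']}$ be two consecutive ones.

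We cannot have $b'=a$, by $(hc)$, nor $b'=a-1$, by the maximality of the blocks, nor $b'<a-1$, since $(h1)$ would give an earlier word. So $a<b'$. If $b'\leq b$, then $w$ contains the subword
\[
h_{b'}h_{b'-1}\ldots h_a\,h_{b'}.
\]
Its last letter can be moved to the left until $(h2)$ applies, which shortens $w$. If $a'\leq a$, then $w$ contains the subword
\[
h_a\,h_{b'}\ldots h_{a+1}h_a.
\]
Its first letter can be moved to the right, with the same effect. Hence $b<b'$ and $a<a'$.
\end{pf}

\section{Self-adjunctions}

Following \cite{DP}, we call a $\mathcal K$-\emph{adjunction} a category with an endofunctor $F$ and arrows $\varphi_a:FFa\to a$ and $\gamma_a:a\to FFa$, for every object $a$, that satisfy the equations below. In them $f:a\to b$ is arbitrary, and $\kappa_a$ stands for $\varphi_a\circ\gamma_a$.
\[
\begin{array}{ll}
(\mathit{nat}) & f\circ\varphi_a=\varphi_b\circ FFf,\qquad FFf\circ\gamma_a=\gamma_b\circ f,\\[2pt]
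(\varphi\gamma) & F\varphi_a\circ\gamma_{Fa}=\varphi_{Fa}\circ F\gamma_a=\one_{Fa},\\[2pt]
(\kappa) & F\kappa_a=\kappa_{Fa}.
\end{array}
\]
By $(\mathit{nat})$ we have $f\circ\kappa_a=\kappa_b\circ f$. So we may omit the index of $\kappa$ and move $\kappa$ freely within a composite.

The first two lines say that $F$ is adjoint to itself. As in any adjunction, they make \emph{transposition},
\[
\Hom(Fa,b)\longrightarrow\Hom(a,Fb),\qquad f\mapsto Ff\circ\gamma_a,
\]
a bijection, with inverse $g\mapsto\varphi_b\circ Fg$.

The category $\Kc$ is the $\mathcal K$-adjunction freely generated by one object $0$. Its objects are the natural numbers, with $Fn=n+1$. Its arrows are the terms built from $\one_n$, $\varphi_n$ and $\gamma_n$ with $F$ and $\circ$, taken modulo the equations of categories and functors and the equations above. Hence, for every object $a$ of a $\mathcal K$-adjunction, there is a unique functor from $\Kc$ that sends $0$ to $a$ and preserves $F$, $\varphi$ and $\gamma$.

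\section{$\Kn$ and $\Kc$}

For $1\leq i\leq m+1$, the \emph{cups} and \emph{caps} of $\Kc$ are the arrows
\[
\cupp{i}=F^{m+1-i}\varphi_{i-1}:m+2\to m,\qquad
\capp{i}=F^{m+1-i}\gamma_{i-1}:m\to m+2.
\]
We suppress $m$, which is determined by the source of the composite in question, and we often omit $\circ$. In this notation $F\cupp{i}=\cupp{i}$ and $F\capp{i}=\capp{i}$. So every arrow of $\Kc$ is a composite, possibly empty, of cups and caps.

For $i\leq k$ we have
\begin{align}
\cupp{i}\capp{k+2}&=\capp{k}\cupp{i}, & \cupp{k+2}\capp{i}&=\capp{i}\cupp{k},\label{far}\\
\cupp{i}\capp{i\pm1}&=\one, & \cupp{i}\capp{i}&=\kappa.\label{near}
\end{align}
The equations (\ref{far}) are obtained by applying a power of $F$ to $(\mathit{nat})$, with $f=\cupp{i}:k+1\to k-1$ for $\gamma$, and $f=\capp{i}:k-1\to k+1$ for $\varphi$. The equations (\ref{near}) come in the same way from $(\varphi\gamma)$ and $(\kappa)$.

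For $1\leq i\leq n-1$, let $h_i$ denote also the arrow $\capp{i}\cupp{i}:n\to n$. For every $f:m\to m$, the equations $(\mathit{nat})$ give
\begin{equation}\label{wrap}
FFf\circ h_{m+1}=\gamma_m\circ f\circ\varphi_m=h_{m+1}\circ FFf.
\end{equation}
Taking $f=h_i$ and applying a power of $F$, we obtain $(h1)$. The equations $(h2)$ and $(hc)$, with $\kappa$ for $c$, are immediate from (\ref{near}). So there is a homomorphism
\[
\theta_n:\Kn\to\End(n),\qquad h_i\mapsto\capp{i}\cupp{i},\quad c\mapsto\kappa,
\]
where $\End(n)$ is the monoid of arrows $n\to n$ of $\Kc$.

\begin{claim}{Generating Lemma}
The homomorphism $\theta_n$ is onto.
\end{claim}

\begin{pf}
By (\ref{near}) we have $\capp{j}=h_j\capp{j+1}$ and $\cupp{i}=\cupp{i+1}h_i$. Use these equations to raise both indices to $m+1$, and then apply (\ref{wrap}). For $f:m\to m$ this gives
\[
\capp{j}\,f\,\cupp{i}=(h_jh_{j+1}\ldots h_m)\circ FFf\circ(h_{m+1}h_m\ldots h_i),
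\]
where the first bracket is empty if $j=m+1$. Now $F$ preserves $\kappa$ and the arrows $h_k$. So if $f$ is in the image of $\theta_m$, then $\capp{j}f\cupp{i}$ is in the image of $\theta_{m+2}$.

Write an arbitrary arrow $n\to n$ as a composite of cups and caps. As long as a cup stands immediately to the left of a cap, apply (\ref{far}) or (\ref{near}), and move any resulting $\kappa$ to the front. Each such step lowers the number of pairs in which a cup stands somewhere to the left of a cap. We end with
\[
\kappa^l\,\capp{j_1}\ldots\capp{j_r}\,\cupp{i_r}\ldots\cupp{i_1},
\]
where there are as many caps as cups because source and target agree. Starting from $\one_{n-2r}$ and applying the preceding paragraph $r$ times, we see that this arrow is in the image of $\theta_n$.
\end{pf}

\section{Self-adjunction in $\Mat$}

Fix a field $\mathcal F$ of characteristic $0$ and an integer $p\geq 2$. The category $\Mat$ has the natural numbers as objects and the $n\times m$ matrices over $\mathcal F$ as arrows $m\to n$. Call $0,\ldots,p-1$ \emph{digits}. Let $E$ be the row of length $p^2$, indexed by pairs $(s,t)$ of digits, that has $1$ where $s=t$ and $0$ elsewhere, and let $E'$ be its transpose. With $\otimes$ the Kronecker product, put
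\[
Fm=pm,\qquad FA=\one_p\otimes A,\qquad\varphi_m=E\otimes\one_m,\qquad\gamma_m=E'\otimes\one_m.
\]

This is a $\mathcal K$-adjunction. Indeed, the rule $(A\otimes B)(C\otimes D)=AC\otimes BD$ shows that $F$ is a functor, and that for $f=A$ both sides of the equations $(\mathit{nat})$ are $E\otimes A$ and $E'\otimes A$ respectively. The equations $(\varphi\gamma)$ reduce to
\[
(\one_p\otimes E)(E'\otimes\one_p)=(E\otimes\one_p)(\one_p\otimes E')=\one_p,
\]
which is the identity $\sum_t\delta_{rt}\delta_{ts}=\delta_{rs}$. Finally, $\kappa_m=p\one_m$, which gives $(\kappa)$.

Let $H_p:\Kc\to\Mat$ be the functor that preserves $F$, $\varphi$ and $\gamma$ and sends $0$ to $1$. It sends $n$ to $p^n$. For $t$ in $\Kn$, write $\overline{t}$ for the matrix $H_p(\theta_n(t))$. Then
\[
\overline{c}=p\one_{p^n},\qquad\overline{h_i}=\one_{p^{n-i-1}}\otimes E'E\otimes\one_{p^{i-1}}.
\]

Index rows and columns by sequences $x=x_1\ldots x_n$ of digits, where $x_i$ belongs to the $i$-th Kronecker factor from the right. Say that there is a \emph{step} $x\step{i}y$ when
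\[
x_i=x_{i+1},\qquad y_i=y_{i+1},\qquad x_j=y_j\ \text{ for } j\neq i,i+1.
\]
The entry $\overline{h_i}(y,x)$ is $1$ in this case, and $0$ otherwise. So, for a word $w=h_{i_r}\ldots h_{i_1}$, the entry $\overline{w}(y,x)$ is the number of \emph{paths}
\[
x\step{i_1}\cdots\step{i_r}y.
\]
Note that the letters of $w$ act from right to left.

\section{Tokens}

Say that a sequence $x$ has a \emph{token} at the place $i\in\{1,\ldots,n\}$ when $x_i+i$ is odd. Let $\|x\|$ be the sum of the places of the tokens of $x$. If $x_i=x_{i+1}$, then exactly one of the places $i$ and $i+1$ has a token. This yields the following.

\begin{claim}{Remark 1}
A step $x\step{i}y$ either leaves all tokens where they are, or moves one token from one of the places $i$ and $i+1$ to the other, which was vacant. So $\|y\|\leq\|x\|+1$, with equality only if a token moves from $i$ to $i+1$.
\end{claim}

Call a sequence \emph{binary} when all its digits are $0$ or $1$. Every set of places is the set of tokens of exactly one binary sequence. For binary $x$ we have $x_i=x_{i+1}$ if and only if exactly one of the places $i$ and $i+1$ has a token. So we have a converse.

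\begin{claim}{Remark 2}
If $x$ and $y$ are binary, and $y$ arises from $x$ by moving a token from $i$ to the vacant place $i+1$, then $x\step{i}y$.
\end{claim}

For a normal word $w=h_{[b_1,a_1]}\ldots h_{[b_k,a_k]}$, let $x_w$ be the binary sequence with tokens at $a_1,\ldots,a_k$, and let $y_w$ be the binary sequence with tokens at $b_1+1,\ldots,b_k+1$. Then
\[
\|y_w\|-\|x_w\|=\sum_j(b_j+1-a_j)=|w|.
\]
For example, for $n=4$ and $w=(h_2h_1)(h_3)$, the path
\[
x_w=0000\step{3}0011\step{1}1111\step{2}1001=y_w
\]
takes the tokens through the positions $\{1,3\}$, $\{1,4\}$, $\{2,4\}$, $\{3,4\}$.

\begin{claim}{Key Lemma}
Let $u$ and $w$ be normal words with $|u|\leq|w|$. Then $\overline{u}(y_w,x_w)\neq 0$ if and only if $u$ and $w$ are the same word.
\end{claim}

\begin{pf}
We first find a path for $w$ from $x_w$ to $y_w$. For $j=k,\ldots,1$ in turn, let the block $h_{[b_j,a_j]}$ carry the $j$-th token from $a_j$ to $b_j+1$, one place at a time. The way is free, because the earlier tokens are still below $a_j$ and the later ones are already beyond $b_j+1$. By Remark~2 this is a path, and so $\overline{w}(y_w,x_w)\neq 0$.

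Suppose now that there is a path for $u$ from $x_w$ to $y_w$. It gains $|w|$ in $\|\cdot\|$ in at most $|w|$ steps. By Remark~1, every step $\step{i}$ of it moves a token from $i$ to $i+1$. Hence each block $h_{[b,a]}$ of $u$ carries a single token from $a$ to $b+1$. Since $u$ is normal, the blocks that act afterwards have only indices smaller than $b$, and they do not move this token again.

Tokens cannot overtake one another, so the $j$-th token travels from $a_j$ to $b_j+1$, and in particular it moves. It is therefore carried by exactly one block of $u$, which must be $h_{[b_j,a_j]}$. Thus $u$ and $w$ have the same blocks, and normality fixes their order.
\end{pf}

\section{Representing $\Kc$ in $\Mat$}

\begin{claim}{Theorem}
\textup{(i)} For every $n\geq 0$, the map $\theta_n$ is an isomorphism from $\Kn$ to the monoid of endomorphisms of $n$ in $\Kc$.

\noindent\textup{(ii)} For every $p\geq 2$, the functor $H_p:\Kc\to\Mat$ is faithful. In particular, $t\mapsto\overline{t}$ is a faithful representation of $\Kn$ by $p^n\times p^n$ matrices.
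\end{claim}

\begin{pf}
Suppose two elements of $\Kn$ have the same matrix. By the Normal Form Lemma we may write them as $c^ku$ and $c^lw$, with $u$ and $w$ normal and, say, $|u|\leq|w|$. Then
\[
p^k\,\overline{u}(y_w,x_w)=p^l\,\overline{w}(y_w,x_w).
\]
By the Key Lemma the right-hand side is not $0$, and then, by the same lemma, $u$ is $w$. Hence $p^k=p^l$, and $k=l$. So $H_p\circ\theta_n$ is one-one. Since $\theta_n$ is onto by the Generating Lemma, it is an isomorphism, and $H_p$ is one-one on $\End(n)$.

Transposition is a bijection both in $\Kc$ and in $\Mat$, and $H_p$ commutes with it. So $H_p$ is one-one on $\Hom(m+1,n)$ if and only if it is one-one on $\Hom(m,n+1)$. If $\Hom(m,n)$ is not empty, then $m+n$ is even, and repeated transposition reduces this set to $\End((m+n)/2)$.
\end{pf}

\section{Algebras, circles and diagrams}

We end with three consequences, all of them known.

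First, the matrices of the normal words are linearly independent. Given a nontrivial linear combination of them, take a longest word $w$ with a nonzero coefficient. By the Key Lemma, only $\overline{w}$ contributes to the entry $(y_w,x_w)$, so the combination is not $0$. The normal words span the Temperley-Lieb algebra $\mathcal F[\Kn]/(c-p)$, and hence Brauer's representation of this algebra is faithful.

Second, let $\mathcal J_n$ be $\Kn$ with $c=\one$ added, and let $\mathcal J_c$ be $\Kc$ with $\kappa=\one$ added. Two arrows $f$ and $g$ of $\Kc$ become equal in $\mathcal J_c$ exactly when $\kappa^kf=\kappa^lg$ for some $k,l\geq 0$, because this relation is an equivalence compatible with $\circ$ and $F$. Under $\theta_n$ it corresponds to the congruence generated by $c=\one$. So $\mathcal J_n$ is isomorphic to the monoid of endomorphisms of $n$ in $\mathcal J_c$.

Third, consider the usual category of diagrams. An arrow $m\to n$ is a noncrossing pairing of $m$ upper and $n$ lower points by threads, together with a number of circles, and composition is stacking. This is a $\mathcal K$-adjunction, in which $F$ adds a vertical thread on the right, while $\varphi$ and $\gamma$ add to an identity an upper and a lower arc on the right. Let $\delta$ be the resulting functor from $\Kc$.

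The functor $\delta$ is full. A diagram that joins two upper points joins two adjacent ones, so that a cup can be split off, and likewise for lower points and caps. When neither is possible, the diagram is $\delta(\kappa^l)$ for some $l$. The functor $\delta$ is also faithful. By induction on the number of cups and caps in $f$, the entry $(y,x)$ of $H_p(f)$ counts the ways of assigning digits to the threads and circles of $\delta(f)$ so that the upper points read $x$ and the lower points read $y$. So $\delta(f)$ determines $H_p(f)$, which determines $f$ by the Theorem. Thus $\Kc$ is isomorphic to the category of diagrams, and $\Kn$ to the monoid of diagrams $n\to n$.

\end{document}
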